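# Marstrand's theorem along zero-dimensional sets of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct compact sets of $k$-planes in $\mathbb R^d$ that can be covered by $\exp((\log\log 1/\delta)^{2+\varepsilon})$ balls of radius $\delta$, and along which the Marstrand–Mattila dimension formula holds for every analytic set. We also prove the positive-measure half of the theorem for every uniformly perfect measure of directions in the plane, for explicit zero-dimensional measures in every Grassmannian, and for such measures on nondegenerate curves. Both results have sharp exponents among direction sets defined by binary digits.

## 1. Introduction

Fix $1\le k<d$. We consider two families of linear maps $\pi_\theta:\mathbb R^d\to\mathbb R^k$, with $\theta\in[0,1]^m$, and attach an integer $l$ to each.

**(G)** Here $m=k(d-k)$, $\theta$ is a $k\times(d-k)$ matrix, and $\pi_\theta(x_1,x_2)=x_1+\theta x_2$. Up to isomorphisms of the target, these are the orthogonal projections in a standard chart of the Grassmannian $G(d,k)$. Put $l=1$.

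**(O)** Here $m=1$ and $\pi_\theta x=(\gamma^{(i)}(\theta)\cdot x)_{0\le i<k}$, where $\gamma:[0,1]\to\mathbb R^d$ is smooth and $\gamma,\gamma',\dots,\gamma^{(d-1)}$ are everywhere linearly independent. This is the restricted projection problem. Put $l=d-1$.

Write $\dim$ for Hausdorff dimension. A probability measure $\nu$ on the parameters may have the following properties.

**(M1)** For every analytic $E\subset\mathbb R^d$, $\dim\pi_\theta E=\min\{k,\dim E\}$ for $\nu$-a.e. $\theta$.

**(M2)** For every analytic $E$ with $\dim E>k$, $\pi_\theta E$ has positive Lebesgue measure for $\nu$-a.e. $\theta$.

Following Fiedler and Stull [FS], a set of directions is *universal* for a class of sets if every set in the class has a projection of maximal dimension in one of these directions. If $\nu$ satisfies (M1), its support is universal for analytic sets.

### Previous results

Marstrand and Mattila [Mar, Mat] proved (M1) and (M2) for (G) and Lebesgue measure. Exceptional sets in the plane can have dimension one [KM]. So exceptional set estimates, such as those of Falconer [F] and Ren–Wang [RW], give neither property for a measure of dimension less than one.

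In the plane, Fiedler and Stull constructed universal sets of lower box dimension zero for Ahlfors regular sets, and of small positive dimension for weakly regular sets. For general analytic $E$, their zero-dimensional set gives only the lower bound $\frac12\dim E$. Orponen [O] and Wu [W] have related results for regular sets.

The strongest result I know for general sets is in [SF]. It proves (M1) for every uniformly perfect measure on $G(2,1)$, together with a higher-dimensional analogue. This gives universal sets of arbitrarily small *positive* dimension in every $G(d,k)$.

For (O) and Lebesgue measure, (M1) is due to Gan, Guo and Wang [GGW]. Property (M2) was proved in [G+, H] for $d=3$ and in [PM] in general.

### New results

For an infinite set $A=\{a_1<a_2<\cdots\}$ of positive integers, let
$$D_A=\Big\{\sum_{a\in A}e_a2^{-a}:e_a\in\{0,1\}\Big\},$$
and let $\nu_A$ be the law of this sum when the $e_a$ are independent fair bits.

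Call $A$ *dispersing* if there is $\alpha>0$ with the following property. For every $\eta>0$ and all large $n$, whenever $R,B\subset\{1,\dots,n\}$ satisfy
$$|R|\ge n(\log n)^{-\alpha},\qquad |B|\ge\eta n,\qquad \max B<\min R,$$
the set $R-B$ meets $A$.

**Theorem 1.** *If $A$ is dispersing, then $\nu_A^{\otimes m}$ satisfies (M1) for the family (G). For every $\varepsilon>0$ there is a dispersing $A$ with $|A\cap[1,n]|=O((\log n)^{2+\varepsilon})$.*

*Consequently, for every $\varepsilon>0$ there is a compact subset of $G(d,k)$ that is universal for all analytic sets and, for all small $\delta$, can be covered by*
$$\exp\big((\log\log 1/\delta)^{2+\varepsilon}\big)$$
*balls of radius $\delta$.*

Let $\nu$ be a probability measure on $[0,1)^m$. Let $J_j(\theta)$ be the dyadic cube of side $2^{-j}$ containing $\theta$, and let $\nu_J$ be the normalized restriction of $\nu$ to $J$. We ignore cubes of measure zero throughout. Let $\kappa(J)$ be the largest number such that
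$$\|P\|_{L^2(\nu_J)}\ge\kappa(J)\sup_J|P|$$
for all real polynomials $P$ of degree at most $l$. Call $\nu$ *diffuse* if, for every $\tau>0$ and $\nu$-a.e. $\theta$, the set $\{j:\kappa(J_j(\theta))<j^{-\tau}\}$ has density zero.

A finite measure is *uniformly perfect* if there are $K>1>\beta$ with $\nu(B(x,r))\le\beta\nu(B(x,Kr))$ for all $x$ and all small $r$. A *$t$-Frostman measure* is a compactly supported probability measure with $\mu(B(x,r))\le Cr^t$.

**Theorem 2.** *For both (G) and (O), every diffuse $\nu$ satisfies (M1) and (M2). If $\mu$ is $t$-Frostman with $t>k$, then $\pi_\theta\mu$ is absolutely continuous for $\nu$-a.e. $\theta$. The following measures are diffuse, for every $l$:*

1. *normalized restrictions to $[0,1)$ of uniformly perfect measures on the line;*
2. *$\nu_A$, whenever $a_{i+1}-a_i=o(\log a_i)$;*
3. *finite products of diffuse measures.*

Using finitely many charts, we obtain (M2) for every uniformly perfect measure on $G(2,1)$. For example, every analytic planar set of dimension greater than one has a projection of positive length with slope in the middle-thirds Cantor set. The choice $A=\{\lfloor i\sqrt{\log i}\rfloor:i\ge3\}$ gives both halves of the theorem on an explicit set of upper box dimension zero.

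**Theorem 3.** *Let $\pi_\theta(x,y)=x+\theta y$ on $\mathbb R^2$.*

*(a) If $|A\cap[1,n]|=o((\log n)^2)$, there is a compact $E$ with $\dim E\ge 37/40$ and $\dim\pi_\theta E\le7/8$ for every $\theta\in D_A$.*

*(b) If $(a_{i+1}-a_i)/\log a_i\to\infty$, there is a compact $E$ of dimension $2$ such that $\pi_\theta E$ is Lebesgue null for every $\theta\in D_A$.*

Thus, for digit sets, neither the exponent $2$ in Theorem 1 nor the logarithm in Theorem 2 can be improved. I do not know whether universal sets of other forms can be smaller.

Property (M1) for uniformly perfect measures on $G(2,1)$ is due to [SF]; Theorem 2 includes a short proof of it. To my knowledge, no zero-dimensional universal set for analytic sets was known, and (M2) was not known for any measure on $G(2,1)$ of dimension less than one.

### Method

We average an oscillating function $g_\theta(\pi_\theta x)$ over dyadic cubes of parameters, obtaining one martingale for each $x$. If two points of a fibre are separated at a given scale, one of their martingales must move at the corresponding time. Points whose martingales rarely move therefore form a thin subset of each fibre, and at all other points there is cancellation.

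This mechanism was suggested by the high-entropy method of Einsiedler and Katok [EK], and by Dolgopyat's method as used by Dyatlov and Jin [DJ]. The dispersing sets are a variant of random Cayley expanders [AR].

Constants $C,c>0$ may depend on the family, on the exponent $p$ below, and on a fixed Frostman measure. The *spectrum* of a function is the support of its distributional Fourier transform. All functions are real.

## 2. A martingale dichotomy

Fix integers $n_0,\dots,n_{k-1}\ge0$ with maximum $n\ge1$. Define a dilation $\Lambda$ and a set $\Xi$ as follows.

- For (G), $\Lambda=2^nI$ and $\Xi=[-2,2]^k\setminus(-\frac12,\frac12)^k$.
- For (O), $\Lambda=\operatorname{diag}(2^{n_i})$ and $\Xi=\{\xi\in[-2,2]^k:|\xi_i|\ge\frac12\text{ whenever }n_i\ge1\}$.

Put $w(z)=(1+|z|)^{-k-1}$ and $\|f\|^2=\int_{\mathbb R^k}|f|^2w$. Let $\mathcal H$ be the Hilbert space of functions of finite norm with spectrum in $\Xi$.

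The translation $U_yf=f(\cdot+y)$ has norm at most $(1+|y|)^{(k+1)/2}$, so convolution with a Schwartz function is bounded. Convolution with a suitable fixed Schwartz function is the identity on $\mathcal H$. Hence differentiation and evaluation at $0$ are bounded on $\mathcal H$, and for $|y|,|y'|\le1$,
$$\|U_yf-U_{y'}f\|\le C|y-y'|\,\|f\|,\qquad \|U_yf-f-y\cdot\nabla f\|\le C|y|^2\|f\|.\tag{1}$$
Inverting differentiation by smooth compactly supported multipliers gives
$$\|f\|\le C\|\nabla f\|\ \text{ for (G)},\qquad \|f\|\le C\|\partial_if\|\ \text{ for (O), if }n_i\ge1.\tag{2}$$

Let $g_\theta(z)$ be bounded and jointly Borel, with each $g_\theta$ continuous and having spectrum in $\Lambda\Xi$. Set
$$F(x)=\int g_\theta(\pi_\theta x)\,d\nu(\theta),\qquad \Gamma_\theta(z)=\|g_\theta(z+\Lambda^{-1}\,\cdot)\|.$$

**Proposition 4.** *Let $\nu$ be any probability measure on $[0,1)^m$. Let $1<p\le2$, $0<s\le\frac12$ and $j_*\in\mathbb N$. For each $x\in\mathbb R^d$, the dyadic cubes can be labelled "active" or "quiet", measurably in $x$, so that the following hold.*

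*(a) If $S(x,\theta)=\{0\le j<j_*:J_j(\theta)\text{ is active for }x\}$, then*
$$|F(x)|^p\le C\int(1+s^5)^{-|S(x,\theta)|}\,\Gamma_\theta(\pi_\theta x)^p\,d\nu(\theta).$$

*(b) Let a cube $J$ of side $2^{-j}$ be quiet for both $x$ and $x'$. Suppose that $h(\theta)=\Lambda\pi_\theta(x'-x)$ satisfies $|h|\le s$ and $\operatorname{Lip}(h)\le2^js$ on $J$. Then some $f\in\mathcal H$ with $\|f\|=1$ satisfies*
$$\int\operatorname{Var}_{\nu_J}\big(h\cdot\nabla f(z)\big)\,w(z)\,dz\le Cs^3.$$

**Proof.** Define the bounded $\mathcal H$-valued random variable $V(\theta)=g_\theta(\pi_\theta x+\Lambda^{-1}\cdot)$. Let $\mathbb E_j$ be conditional expectation on the cubes of side $2^{-j}$, and write $V_j=\mathbb E_jV$. With $\rho=2^{-1/2}$, put
$$\Phi_j=(1-\rho)\sum_{i\ge0}\rho^i\,\mathbb E_j\|V_{j+i}\|^p.$$
By Jensen's inequality,
$$\|V_j\|^p\le\Phi_j\le\mathbb E_j\Phi_{j+1}\le\mathbb E_j\|V\|^p.$$
Call a cube of side $2^{-j}$ *active* if $\mathbb E_j\Phi_{j+1}\ge(1+s^5)\Phi_j$ on it, and *quiet* otherwise.

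The process $(1+s^5)^{-|S\cap[0,j)|}\Phi_j$ is a submartingale. Therefore
$$\|V_0\|^p\le\mathbb E\big[(1+s^5)^{-|S|}\|V\|^p\big].$$
Since $F(x)=V_0(0)$, this proves (a).

For (b), work with $\nu_J$ and renumber the generations so that $J$ has generation $0$. We have $\Phi_0=(1-\rho)\|V_0\|^p+\rho\,\mathbb E\Phi_1$. Quietness thus gives $V_0\ne0$ and $\Phi_0\le(1+Cs^5)\|V_0\|^p$. Hence
$$0\le\Delta_i:=\frac{\mathbb E\|V_i\|^p}{\|V_0\|^p}-1\le Cs^52^{i/2}.$$

For a unit vector $e$ and any $u\in\mathcal H$,
$$\|e+u\|^p\ge1+p\langle e,u\rangle+c\min\{\|u\|,\|u\|^2\}.$$
This follows from the Hessian for $\|u\|\le\frac12$, and then from convexity for larger $u$. Take $e=V_0/\|V_0\|$ and $u=(V_i-V_0)/\|V_0\|$. Since $\mathbb Eu=0$, we obtain $\mathbb E\|u\|\le C(\Delta_i+\sqrt{\Delta_i})$. Thus
$$\mathbb E\|V_i-V_0\|\le Cs^{5/2}2^{i/2}\|V_0\|.\tag{3}$$

The random variable attached to $x'$ is $V'=U_hV$, and it also satisfies (3). After exchanging the points if necessary and multiplying $g$ by a constant, assume $\|V'_0\|\le\|V_0\|=1$. Put
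$$f=V_0,\qquad W=V-f,\qquad W_i=\mathbb E_iW,\qquad h_i=\mathbb E_ih.$$
Then $|h_i|\le s$ and $|h-h_i|\le Cs2^{-i}$. Telescoping $U_h$ gives
$$\mathbb E_i[U_hW]=U_{h_i}W_i+\sum_{a>i}\mathbb E_i\big[(U_{h_a}-U_{h_{a-1}})W_a\big].$$
By (1) and (3), the expected norm of the right side is at most $Cs^{5/2}2^{i/2}$. Also, by (1),
$$\mathbb E_i[U_hf]=f+h_i\cdot\nabla f+O(s^2).$$
The sum of these two conditional expectations is $V_i'$. Subtract the case $i=0$ and use (3) for $V'$. This gives
$$\mathbb E\|(h_i-h_0)\cdot\nabla f\|\le Cs^2+Cs^{5/2}2^{i/2}.$$
Choose $2^{-i}\in[s/2,s]$. Then $\mathbb E\|(h-h_0)\cdot\nabla f\|\le Cs^2$. This norm is everywhere at most $Cs$, so its second moment is at most $Cs^3$, which is (b). ∎

## 3. Gaps in the fibres

Fix $\theta$. We define norms $N_j$ on $\ker\pi_\theta$. For (G), let $N_j(v)=2^{n-j}|v_2|$. For (O), write $\gamma_v=\gamma\cdot v$ and let
$$|v|_j=\max_{k\le a\le l}2^{-ja}|\gamma_v^{(a)}(\theta)|,\qquad N_j(v)=|v|_j\max_{0\le i<k}2^{n_i+ij}.$$
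Nondegeneracy and compactness give $c2^{-jl}|v|\le|v|_j\le C2^{-jk}|v|$. In both cases,
$$N_j\le2^lN_{j+1},\qquad N_0(v)\ge c2^n|v|,\qquad N_j(v)\le C2^{n-j}|v|.\tag{4}$$

Given $0<\kappa\le1$, set $s=c_0\kappa^2$ and $b=c_1s$. Call $j$ *regular* for $\theta$ if $\kappa(J_j(\theta))\ge\kappa$. For (O), require also that $2^{-j}\le s^2$, and that one of the numbers $2^{n_i+ij}$ exceeds each of the others by a factor of at least $1/s$.

**Lemma 5.** *The constants $c_0,c_1>0$ can be chosen so that the following holds. Let $x,x'$ lie in a common unit cube and satisfy $\pi_\theta x=\pi_\theta x'$. If $j$ is regular for $\theta$ and $J_j(\theta)$ is quiet for both points, then*
$$N_j(x'-x)\notin(b,2^lb].$$

**Proof.** Write $v=x'-x$, $J=J_j(\theta)$ and $h(\theta')=\Lambda\pi_{\theta'}v$. Suppose that $b<N_j(v)\le2^lb$. In each case below we show that $|h|+2^{-j}\operatorname{Lip}(h)\le CN_j(v)$ on $J$. We fix $c_1$ so small that Proposition 4(b) then applies, and let $f$ be the function it provides.

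*Case (G).* Here $h(\theta')=2^n(\theta'-\theta)v_2$, so the upper bound is clear. For $u\in\mathbb R^k$, the affine function $u\cdot h$ has gradient of length $2^n|u||v_2|$. Hence $\operatorname{Var}_{\nu_J}(u\cdot h)\ge c\kappa^2s^2|u|^2$. Proposition 4(b) and (2) give $\kappa^2\le Cs$.

*Case (O).* For $0\le a\le l$, the function $\gamma_v^{(a)}$ differs on $J$ from its Taylor polynomial of degree $l-a$ at $\theta$ by at most
$$C2^{-j(l+1-a)}|v|\le C2^{-j}2^{ja}|v|_j.$$
Since $\gamma_v^{(a)}(\theta)=0$ for $a<k$, it follows that $|\gamma_v^{(a)}|\le C2^{ja}|v|_j$ on $J$. The $i$-th coordinate of $h$ is $2^{n_i}\gamma_v^{(i)}$, which proves the upper bound.

Let $i$ maximize $2^{n_i+ij}$. Then $n_i\ge1$, since otherwise $N_j(v)\le C2^{-j}\le Cs^2<b$ for small $c_0$. Let $P$ be the above Taylor polynomial for the $i$-th coordinate of $h$. By regularity, on $J$ this coordinate equals $P+O(s^2)$, and every other coordinate is $O(s^2)$.

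We have $P(\theta)=0$. Equivalence of norms on polynomials gives $\sup_J|P|\ge cN_j(v)$. So $\operatorname{Var}_{\nu_J}(P)^{1/2}\ge c\kappa s$, and
$$\operatorname{Var}_{\nu_J}(u\cdot h)^{1/2}\ge c\kappa s|u_i|-Cs^2|u|.$$
Proposition 4(b) gives $\kappa s\|\partial_if\|\le Cs^{3/2}$. By (2), again $\kappa^2\le Cs$.

In both cases we have a contradiction if $c_0$ is small. ∎

**Lemma 6.** *There is $M=M(d)$ with the following property. Let $N_0,\dots,N_{j_*}$ be norms on a space of dimension at most $d$, with $N_j\le2^lN_{j+1}$. Let $X$ have $N_{j_*}$-diameter at most $b$. Suppose that, for all but $e$ indices $j<j_*$, no two points of $X$ have $N_j$-distance in $(b,2^lb]$. Then $X$ is a union of at most $M^e$ sets of $N_0$-diameter at most $b$.*

**Proof.** Descend from $j+1$ to $j$. A subset of $X$ with $N_{j+1}$-diameter at most $b$ has $N_j$-diameter at most $2^lb$. If the gap is present at $j$, that diameter is in fact at most $b$. Otherwise the usual volume argument splits the subset into at most $M$ pieces of $N_j$-diameter at most $b$. ∎

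## 4. Proof of Theorem 2

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\chi_0=\chi$, and let $\chi_a(\xi)=\chi(2^{-a}\xi)-\chi(2^{1-a}\xi)$ for $a\ge1$. Define kernels on $\mathbb R^k$ by
$$\widehat{\varphi_r}(\xi)=\prod_i\chi(2^{-r}\xi_i),\qquad \widehat{\psi_{\mathbf n}}(\xi)=\prod_i\chi_{n_i}(\xi_i).$$
Thus $\varphi_r=\sum_{\max\mathbf n\le r}\psi_{\mathbf n}$.

In each dimension, also fix a Schwartz probability density $\zeta$ that has spectrum in the unit ball and is positive on $\{|x|_\infty\le1\}$. Let $\zeta_n$ be its $L^1$-normalized rescaling to scale $2^{-n}$.

An analytic set $E$ carries a $t$-Frostman measure for every $0<t<\dim E$, by Frostman's lemma. Fix such a measure $\mu$.

### Step 1: an $L^q$ estimate

Fix $\eta>0$. For large $n=\max\mathbf n$, take
$$\kappa=n^{-1/25},\qquad q=\sqrt n,\qquad p=2,\qquad j_*=2n.$$
Let $\Theta_n$ be the set of $\theta$ such that $\kappa(J_j(\theta))\ge\kappa$ for all but $\eta n$ indices $j<2n$. By diffuseness, almost every $\theta$ lies in $\Theta_n$ for all large $n$. The additional requirements for (O) exclude only $O(\log n)$ indices. So for $\theta\in\Theta_n$, at most $2\eta n$ indices $j<2n$ are not regular.

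Let $g_\theta$ be as in Section 2, and zero for $\theta\notin\Theta_n$. We claim that, for every unit cube $Q$,
$$\int_Q|F|^q\le2^{(k-d+C\eta)n}\int\|g_\theta\|_q^q\,d\nu(\theta).\tag{5}$$

Fix $\theta\in\Theta_n$, $z\in\mathbb R^k$ and $S\subset\{0,\dots,2n-1\}$. By (4) and Lemmas 5 and 6, the set
$$\{x\in Q:\pi_\theta x=z,\ S(x,\theta)=S\}$$
is covered by $M^{|S|+2\eta n}$ sets of diameter at most $C2^{-n}$.

Put $\beta=(1+s^5)^{-q/2}$. Since $s^5q=c\,n^{1/10}$, we have $\beta\to0$. Summing over $S$ gives
$$\int_{Q\cap\pi_\theta^{-1}(z)}\beta^{|S(x,\theta)|}\,dx\le C2^{(k-d)n}M^{2\eta n}(1+M\beta)^{2n}\le2^{(k-d+C\eta)n},$$
where $dx$ is Lebesgue measure on the fibre.

Proposition 4(a) and Jensen's inequality give
$$|F(x)|^q\le C^q\int\beta^{|S(x,\theta)|}\,\Gamma_\theta(\pi_\theta x)^q\,d\nu(\theta).$$
Integrate over $Q$, first along the fibres of $\pi_\theta$. Minkowski's inequality gives $\|\Gamma_\theta\|_q\le C\|g_\theta\|_q$, and $C^q=2^{o(n)}$. This proves (5).

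### Step 2: duality

Let $q'$ be conjugate to $q$. Choose $u_\theta$ with $\|u_\theta\|_q\le1$ to be the usual extremizer in Hölder's inequality for $\psi_{\mathbf n}*\pi_\theta\mu$. Put $g_\theta=1_{\Theta_n}(\theta)\,u_\theta*\psi_{\mathbf n}$. This family is admissible in Step 1, $\|g_\theta\|_q\le C$, and
$$\int_{\Theta_n}\|\psi_{\mathbf n}*\pi_\theta\mu\|_{q'}\,d\nu=\int F\,d\mu.$$

The spectrum of $F$ lies in a ball of radius $C2^n$. Hence $\int F\,d\mu\le\int|F|\tilde\mu$, where $\tilde\mu$ is the convolution of $\mu$ with a fixed nonnegative, rapidly decaying kernel rescaled to scale $2^{-n}$.

The Frostman condition gives $\|\tilde\mu\|_\infty\le C2^{(d-t)n}$. Rapid decay gives $\sum_Q\|\tilde\mu\|_{L^1(Q)}^{1/q'}\le C$, where the sum is over unit lattice cubes. By Hölder's inequality and (5),
$$\int F\,d\mu\le\sum_Q\|F\|_{L^q(Q)}\|\tilde\mu\|_\infty^{1/q}\|\tilde\mu\|_{L^1(Q)}^{1/q'}\le C2^{(k-t+C\eta)\sqrt n}.$$

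There are at most $(n+1)^k$ multi-indices with maximum $n$. Apply Markov's inequality with an extra factor $2^{\eta\sqrt n}$, and then Borel–Cantelli. For $\nu$-a.e. $\theta$ and all but finitely many $\mathbf n$,
$$\|\psi_{\mathbf n}*\pi_\theta\mu\|_{q'}\le2^{(k-t+C\eta)\sqrt n},\qquad q=\sqrt n.\tag{6}$$

### Step 3: conclusion

Suppose $t>k$, and take $\eta$ small. By (6), the series $\sum_{\mathbf n}\psi_{\mathbf n}*\pi_\theta\mu$ converges absolutely in $L^1_{\rm loc}$. Its distributional sum is $\pi_\theta\mu$, which is therefore absolutely continuous. This proves (M2).

Suppose $t\le k$. Fix $t'<t$ and take $\eta$ small. Let $Z_r$ be the union of the dyadic cubes of side $2^{-r}$ with $\pi_\theta\mu$-mass at least $2^{-t'r}$. Then $|Z_r|\le2^{(t'-k)r}$. The function $u=1_{Z_r}*\zeta_r$ satisfies $u\ge c1_{Z_r}$ and $u=u*\varphi_r$. Hence
$$\pi_\theta\mu(Z_r)\le C\sum_{\max\mathbf n\le r}\Big|\int u\,(\psi_{\mathbf n}*\pi_\theta\mu)\Big|.$$
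The finitely many terms not covered by (6) are $O(|Z_r|)$. By Hölder's inequality, each other term is at most
$$2^{((t'-k)r+(k-t+C\eta)n)/\sqrt n}\le2^{-(t-t'-C\eta)\sqrt r}.$$
So $\sum_r\pi_\theta\mu(Z_r)<\infty$. Borel–Cantelli and the mass distribution principle give $\dim\pi_\theta E\ge t'$. Letting $t'$ increase to $\min\{k,\dim E\}$ along a sequence proves (M1), since the upper bound is trivial.

### Step 4: the examples

Let $J$ be a dyadic interval of length $2^{-j}$ with $\kappa(J)<\kappa$, where $\kappa$ is small. Some polynomial $P$ of degree at most $l$ has $\sup_J|P|=1$ and $\nu_J\{|P|\le2\kappa\}\ge\frac34$. By Remez's inequality for polynomials,

$(*)$ some $l$ subintervals of $J$, each of length at most $C\kappa^{1/l}2^{-j}$, together carry $\nu_J$-mass at least $\frac34$.

*Uniformly perfect measures.* Iterating the definition gives $\nu(B(x,\rho r))\le C\rho^c\nu(B(x,r))$ for $\rho\le1$ and small $r$, with constants depending on $\nu$. So $(*)$ implies $\nu(J)\le C\kappa^{c/l}\nu(3J)$. Summing over $J$,
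$$\nu\{\theta\in[0,1):\kappa(J_j(\theta))<j^{-\tau}\}\le Cj^{-c\tau/l}.$$
Thus, for almost every $\theta$, the sum of $1/j$ over the exceptional $j$ is finite. These $j$ have density zero.

*Digit measures.* Fix an integer $e$ with $2l\,2^{-e}<\frac34$. Let $j'$ be the $e$-th element of $A$ after $j$, so that $j'-j=o(\log j)$. Any $l$ intervals of length $2^{-j'}$ have total $\nu_J$-mass less than $\frac34$. By $(*)$, $\kappa(J)\ge c2^{-l(j'-j)}=j^{-o(1)}$.

*Products.* Applying the definition in one factor at a time gives $\kappa(J\times J')\ge\kappa(J)\kappa(J')$. ∎

## 5. Proof of Theorem 1

Now $\nu=\nu_A^{\otimes m}$ may branch at very few scales, so a single frequency forces few gaps. We use many frequencies at once. Frequency $2^r$ forces gaps at the scales $r-A$, and the dispersing property makes these translates cover nearly all scales.

If $a\in A$, then on any dyadic interval of length $2^{-(a-1)}$ the conditional variance of $\nu_A$ is at least $4^{-a-1}$. So there is a constant $\kappa=\kappa(d)>0$ for which every $j\in A-1$ is regular. Use this $\kappa$ in Section 3. Fix $p\in(1,2]$ with $\alpha/(p-1)>2$. The numbers $s$ and $b$ are now constants.

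Let $0<t'<t<\min\{k,\dim E\}$, and let $\mu$ be a $t$-Frostman measure on $E$. After a homothety, $\mu$ is supported in the interior of $Q=[0,1]^d$. Fix $\eta>0$, small in terms of $t-t'$ and $d$.

Let $n$ run through a sequence of positive integers with $n=\lceil(1+\eta/2)n'\rceil$, where $n'$ denotes the preceding term. For large $n$ we have $\eta n/3\le n-n'\le\eta n$. Put
$$\lambda=(\log n)^{-\alpha},\qquad\mu_n=\mu*\zeta_n.$$
Then $\|\mu_n\|_\infty\le C2^{(d-t)n}$ and $\mu_n(Q^c)\le C2^{-n}$.

Call a jointly Borel family of sets $Z_\theta\subset\mathbb R^k$ *$\sigma$-thin* if
$$|Z_\theta|\le2^{(t'-k+\eta-\sigma)n},\qquad |Z_\theta\cap I|\le2^{-\sigma n}|I|$$
for every $\theta$ and every axis-parallel cube $I$ of side at least $2^{-n'}$. Let $\mathfrak m_n(\sigma)$ be the supremum of $\int\mu_n(\pi_\theta^{-1}Z_\theta)\,d\nu$ over all such families.

**Lemma 7.** *For every $\sigma>0$ and all large $n$,*
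$$\mathfrak m_n(\sigma)\le C_\sigma\big(\lambda\,\mathfrak m_n(\sigma/3)\big)^{1/p}+2^{-c_{\sigma,\eta}n}.$$

**Proof.** Let $Z_\theta$ be $\sigma$-thin.

*A test function spread over many frequencies.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator over axis-parallel cubes. Put
$$Z'_\theta=\{\mathcal M1_{Z_\theta}>2^{-\sigma n/4}\},\qquad Z''_\theta=\{\mathcal M1_{Z'_\theta}>2^{-\sigma n/4}\}.$$
A cube witnessing membership in $Z_\theta'$ has side less than $2^{-n'}$. For $I$ of side at least $2^{-n'}$, the weak $(1,1)$ inequality therefore gives
$$|Z_\theta'\cap I|\le C2^{\sigma n/4}|Z_\theta\cap3I|\le C2^{-3\sigma n/4}|I|.\tag{7}$$
It also gives $|Z'_\theta|\le C2^{\sigma n/4}|Z_\theta|$. Repeating the argument shows that $Z''_\theta$ is $\sigma/3$-thin for large $n$.

Define
$$u_\theta=\max\Big\{0,\ 1+\frac4{\sigma n}\log_2\mathcal M1_{Z_\theta}\Big\},$$
with $u_\theta=0$ if $Z_\theta$ is null. Then $1_{Z_\theta}\le u_\theta\le1_{Z'_\theta}$ almost everywhere.

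The Coifman–Rochberg theorem [CR] states that $\|\log\mathcal Mf\|_{\rm BMO}\le C_k$ whenever $\mathcal Mf$ is positive and finite almost everywhere. Hence $\|u_\theta\|_{\rm BMO}\le C_\sigma/n$.

For $n'<r\le n$, let $g_{\theta,r}=u_\theta*(\varphi_r-\varphi_{r-1})$. Apply Section 2 to this family with $\Lambda=2^rI$ and $j_*=n$. Denote the resulting objects by $F_r$, $\Gamma_{\theta,r}$ and $S_r$.

The kernel $\varphi_r-\varphi_{r-1}$ has integral zero, so $\|g_{\theta,r}\|_\infty\le C\|u_\theta\|_{\rm BMO}\le C_\sigma/n$. We also have $\Gamma_{\theta,r}^2\le C\mathcal Mu_\theta$. Indeed, $g_{\theta,r}^2\le C\,u_\theta*|\varphi_r-\varphi_{r-1}|$, and the convolution of $w$ with a rapidly decaying function is at most $Cw$. Therefore
$$\Gamma_{\theta,r}\le\frac{C_\sigma}n1_{Z''_\theta}+C2^{-\sigma n/8}.\tag{8}$$

The spectrum of $\pi_\theta\mu_n$ lies in $\{|\xi|\le2^n\}$. So $u_\theta$ and $u_\theta*\varphi_n$ have the same integral against this measure. By (7), $|u_\theta*\varphi_{n'}|\le C2^{-3\sigma n/4}$. Hence
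$$\int\mu_n(\pi_\theta^{-1}Z_\theta)\,d\nu\le\sum_{n'<r\le n}\int|F_r|\,d\mu_n+C2^{-3\sigma n/4}.\tag{9}$$

Put $\Psi(x,\theta)=\frac1n\sum_{n'<r\le n}(1+s^5)^{-|S_r(x,\theta)|}\le1$. Hölder's inequality, Proposition 4(a) and (8) give
$$\Big(\sum_r\int|F_r|\,d\mu_n\Big)^p\le C_\sigma\iint\Psi(x,\theta)\,1_{Z''_\theta}(\pi_\theta x)\,d\mu_n\,d\nu+Cn^p2^{-\sigma n/8}.\tag{10}$$

*The set where $\Psi$ is large.* Let $X_\theta$ be the set of $x\in Q$ such that $|S_r(x,\theta)|\le\lambda^{-1/2}$ for at least $\lambda n$ values $r\in(n',n]$. For large $n$, we have $\Psi\le2\lambda$ on $Q\setminus X_\theta$. We claim that each fibre of $\pi_\theta$ meets $X_\theta$ in a set of $(d-k)$-dimensional measure at most $2^{(k-d+C\eta)n}$.

To each $x\in X_\theta$, assign a set $R$ of exactly $\lceil\lambda n\rceil$ such values $r$, and the set
$$T=\{r-j-1:r\in R,\ j\in S_r(x,\theta)\}\cap[1,n].$$
Then $|T|\le\lambda^{-1/2}\lceil\lambda n\rceil$. Both $R$ and $T$ have $o(n)$ elements, so there are only $2^{o(n)}$ possible pairs $(R,T)$.

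Take $x,x'$ in one fibre with the same pair, and let $v=x'-x$. Suppose that $i\in[1,n]\setminus T$ can be written as $i=r-a$ with $r\in R$ and $a\in A$. Then $a-1$ belongs to neither $S_r(x,\theta)$ nor $S_r(x',\theta)$. Lemma 5, at frequency $2^r$ and generation $a-1$, gives
$$2^{i+1}|v_2|\notin(b,2b].$$

Since $A$ is dispersing, $B=\{1,\dots,n'\}\setminus(R-A)$ has fewer than $\eta n$ elements. So the gap is present for all but $3\eta n$ values $i\in[1,n]$. Split $Q$ into boundedly many pieces of diameter at most $b/2$, and apply Lemma 6 with the norms $2^{n-j+1}|v_2|$, $0\le j\le n$. The points of the fibre with a given pair $(R,T)$ are covered by $CM^{3\eta n}$ sets of diameter at most $C2^{-n}$. This proves the claim.

By Fubini's theorem and the choice of $\eta$,
$$\mu_n(X_\theta\cap\pi_\theta^{-1}Z''_\theta)\le C2^{(d-t)n}\,2^{(k-d+C\eta)n}\,2^{(t'-k+\eta)n}\le2^{-\eta n}.$$
The double integral in (10) is thus at most $2\lambda\,\mathfrak m_n(\sigma/3)+2^{-\eta n}+C2^{-n}$. Together with (9), this proves the lemma. ∎

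### From Lemma 7 to dimension

Suppose that $\mathfrak m_n(\sigma)=O(\lambda^\beta)$ for every fixed $\sigma>0$. This is true for $\beta=0$, and Lemma 7 replaces $\beta$ by $(\beta+1)/p$. The iterates converge to $1/(p-1)>2/\alpha$. After finitely many steps we obtain, for every fixed $\sigma>0$,
$$\mathfrak m_n(\sigma)=O\big((\log n)^{-2}\big).\tag{11}$$

Let $I_n(z)$ be the dyadic cube of side $2^{-n}$ containing $z\in\mathbb R^k$. Put
$$\varrho_n(z)=2^{t'n}\,\pi_\theta\mu(I_n(z)),\qquad Y_{n,\theta}=\big\{z:\varrho_n(z)\ge\max\{1,\varrho_{n'}(z)\}\big\}.$$
The set $Y_{n,\theta}$ consists of at most $2^{t'n}$ cubes of side $2^{-n}$. At most $2^{t'(n-n')}$ of them lie in any one dyadic cube of side $2^{-n'}$.

For large $n$, the $C2^{-n}$-neighbourhoods $Z_\theta$ of these sets are therefore $\sigma$-thin, with $\sigma=\min\{\eta/2,(k-t')\eta/4\}$. Also $\pi_\theta\mu(Y_{n,\theta})\le C\mu_n(\pi_\theta^{-1}Z_\theta)$. Our sequence of $n$ grows geometrically, so (11) gives
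$$\sum_n\int\pi_\theta\mu(Y_{n,\theta})\,d\nu<\infty.$$

For $\nu$-a.e. $\theta$ and $\pi_\theta\mu$-a.e. $z$, we thus have $\varrho_n(z)<\max\{1,\varrho_{n'}(z)\}$ eventually. Hence $\varrho_n(z)$ is bounded along the sequence. Since $n'\ge(1-\eta)n$, the mass distribution principle gives $\dim\pi_\theta E\ge(1-\eta)t'$. Letting $\eta\to0$ and $t'\to\min\{k,\dim E\}$ along sequences proves (M1).

### Sparse dispersing sets

Let $p_1=1$ and $p_a=(\log a)^{1+\varepsilon}/a$ for $a\ge2$. Take independent uniform variables $\omega_a\in[0,1]$, and let $A=\{a:\omega_a\le p_a\}$. By the strong law for independent indicators, almost surely $|A\cap[1,n]|=O((\log n)^{2+\varepsilon})$.

For large $n$, the set $A$ contains $A_n=\{a\le n:\omega_a\le p_n\}$. Apply Bernstein's inequality on a grid of $n^3$ frequencies in $[0,1]$, and then Borel–Cantelli. Almost surely, for all large $n$,
$$\sup_\xi\Big|\sum_{a=1}^n(1_{A_n}(a)-p_n)e^{2\pi ia\xi}\Big|\le C\sqrt{np_n\log n}.$$
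The grid suffices because the sum has derivative $O(n^2)$.

Let $R,B\subset\{1,\dots,n\}$ with $\max B<\min R$. By Parseval's identity, the number of pairs in $R\times B$ whose difference lies in $A_n$ is at least
$$p_n|R||B|-C\sqrt{np_n\log n}\,\sqrt{|R||B|}.$$
This is positive once $|R||B|>C^2n^2(\log n)^{-\varepsilon}$. So $A$ is dispersing with $\alpha=\varepsilon/2$.

Finally, $D_A^m$ is covered by $2^{m|A\cap[1,n]|}$ closed cubes of side $2^{-n}$. Replacing $\varepsilon$ by $\varepsilon/2$ gives the covering bound in Theorem 1. ∎

## 6. Proof of Theorem 3

For infinite $X,Y\subset\mathbb N$, the mass distribution principle applied to $\nu_X\times\nu_Y$ gives
$$\dim(D_X\times D_Y)\ge\liminf_{N\to\infty}\frac{|X\cap[1,N]|+|Y\cap[1,N]|}N.\tag{12}$$
Intervals of digit positions below are intervals of integers.

**(a)** There are arbitrarily large $n$ with $|A\cap(n/8,n]|\le\frac1{100}\log n$. Otherwise, summing over powers of $8$ would contradict the hypothesis.

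Let $\|\cdot\|_{\mathbb T}$ denote distance to $\mathbb Z$. For such an $n$, Dirichlet's simultaneous approximation theorem gives a multiple $\beta$ of $n^{-3/4}$ such that
$$n^{-3/4}\le\beta\le n^{-1/2},\qquad\|\beta a\|_{\mathbb T}\le\tfrac1{10}\quad\text{for all }a\in A\cap(n/8,n].$$
Define
$$B_n=\{j\in(n/4,n/2]:\|\beta j\|_{\mathbb T}\le\tfrac1{10}\},\qquad H_n=\{i\in(3n/4,n]:\|\beta i\|_{\mathbb T}>\tfrac14\}.$$
Considering separately $a\le n/8$, $n/8<a\le n$ and $a>n$ shows that $B_n+A$ misses $H_n$. Moreover,
$$|B_n|=\frac n{20}+o(n),\qquad |H_n\cap[1,N]|=\frac12\Big(N-\frac{3n}4\Big)+o(n)\quad(3n/4\le N\le n).$$

Take a sequence of these $n$ whose successive ratios tend to infinity. Let $X=\mathbb N\setminus\bigcup H_n$, $Y=\bigcup B_n$ and $E=D_X\times D_Y$. By (12),
$$\dim E\ge1-\tfrac18+\tfrac1{20}=\tfrac{37}{40}.$$

Fix $\theta\in D_A$ and a stage $n$. There are $2^{o(n)}$ choices for the digits of $y$ at earlier stages. Once these are fixed, every $(x,y)\in E$ satisfies
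$$x+\theta y=\text{const}+\sum_{i\in[1,n]\setminus H_n}e_i2^{-i}+O(n2^{-n}),$$
with integers $0\le e_i\le n$. The set $[1,n]\setminus H_n$ consists of $O(\sqrt n)$ intervals. The sum over one such interval $I$ takes at most $n2^{|I|}$ values. So $\pi_\theta E$ is covered by $2^{7n/8+o(n)}$ intervals of length $2^{-n}$, and $\dim\pi_\theta E\le7/8$.

**(b)** For large $i$, put
$$n=\lfloor(a_i+a_{i+1})/2\rfloor,\qquad L=\lceil2\log_2n\rceil,\qquad H_n=(n,n+L].$$
Let $g$ be the minimum of $n-a_i$ and the gaps between elements of $A\cap[\sqrt n,n]$. By hypothesis, $g/L\to\infty$ and $a_{i+1}>n+L$.

For any $N\ge1$, at most $N/g$ elements $a\in A$ with $a\ge\sqrt n$ have $H_n-a$ meeting $[1,N]$. The elements $a<\sqrt n$ contribute at most $L\sqrt n$ positions to $H_n-A$, all larger than $n/2$. Hence
$$\sup_N\frac{|(H_n-A)\cap[1,N]|}N\le\frac Lg+\frac{2L}{\sqrt n}\longrightarrow0.$$

Choose a sequence of $n$ along which these bounds are summable. Then $X=\mathbb N\setminus\bigcup H_n$ and $Y=\mathbb N\setminus\bigcup(H_n-A)$ have density one. By (12), $E=D_X\times D_Y$ has dimension $2$.

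For $(x,y)\in E$ and $\theta\in D_A$, we can write $x+\theta y=\sum_{j\notin H_n}e_j2^{-j}$ with integers $0\le e_j\le j$. This number lies in $[0,2]$, within $C2^{-n}/n$ of $2^{-n}\mathbb Z$. So $\pi_\theta E$ has measure $O(1/n)$ for arbitrarily large $n$, and is null. ∎

**Remark.** The random set of Section 5 almost surely has $a_{i+1}-a_i\ge\sqrt{a_i}$ eventually, because $\sum_a p_a^2\sqrt a<\infty$. Its measure $\nu_A$ therefore satisfies (M1) but not (M2), so the first half of Marstrand's theorem does not imply the second.

## References

[AR] N. Alon, Y. Roichman, *Random Cayley graphs and expanders*, Random Structures Algorithms 5 (1994).

[CR] R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980).

[DJ] S. Dyatlov, L. Jin, *Dolgopyat's method and the fractal uncertainty principle*, Anal. PDE 11 (2018).

[EK] M. Einsiedler, A. Katok, *Invariant measures on $G/\Gamma$ for split simple Lie groups*, Comm. Pure Appl. Math. 56 (2003).

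[F] K. Falconer, *Hausdorff dimension and the exceptional set of projections*, Mathematika 29 (1982).

[FS] J. B. Fiedler, D. M. Stull, *Universal sets for projections*, arXiv:2411.16001.

[G+] S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague, H. Wang, *On restricted projections to planes in $\mathbb R^3$*, arXiv:2207.13844.

[GGW] S. Gan, S. Guo, H. Wang, *A restricted projection problem for fractal sets in $\mathbb R^n$*, arXiv:2211.09508.

[H] T. L. J. Harris, *Length of sets under restricted families of projections onto lines*, arXiv:2208.06896.

[KM] R. Kaufman, P. Mattila, *Hausdorff dimension and exceptional sets of linear transformations*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975).

[Mar] J. M. Marstrand, *Some fundamental geometrical properties of plane sets of fractional dimensions*, Proc. London Math. Soc. (3) 4 (1954).

[Mat] P. Mattila, *Hausdorff dimension, orthogonal projections and intersections with planes*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975).

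[O] T. Orponen, *On the projections of Ahlfors regular sets in the plane*, arXiv:2410.06872.

[PM] *Positive measure for restricted projections along smooth non-degenerate curves*, arXiv:2608.21822.

[RW] K. Ren, H. Wang, *Furstenberg sets estimate in the plane*, arXiv:2308.08819.

[SF] *Spread-out Furstenberg sets II: general configurations and fractal restricted projections*, arXiv:2610.13682.

[W] M. Wu, *Projection theorems with countably many exceptions and applications to the exact overlaps conjecture*, arXiv:2503.21923.
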